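# Plugging for Decreasing Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article deals with the confluence criterion of Zankl, Felgenhauer, and Middeldorp for left-linear term rewrite systems whose parallel critical peaks are decreasing. We give a short proof that covers arbitrary weak LL-labelings. It rests on the observation that decreasing diagrams satisfying Toyama's variable condition can be substituted into one another. This single construction replaces the labeled parallel moves lemma, the merging lemma, and the parallel critical pair lemma of the original proof. Apart from the existence of most general unifiers, the only result we import is van Oostrom's theorem on abstract rewrite systems.

## 1 Introduction

Confluence guarantees that the result of a computation does not depend on the choices made along the way. Van Oostrom's decreasing diagrams [7] reduce it to a condition on labeled local peaks. A term rewrite system (TRS) usually has infinitely many such peaks, so one looks for labelings under which only the critical ones need inspection. The rule labeling [8] achieves this for linear systems. Felgenhauer [2] extended it to left-linear systems by means of the parallel critical pairs of Toyama [10] and Gramlich [4].

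Zankl, Felgenhauer, and Middeldorp [11, Theorem 56] proved the corresponding result for all *weak LL-labelings*. Here the label of a step may depend on the entire term, and so it may change whenever another part of the term is rewritten. Most of their proof is spent on controlling this effect, separately for disjoint, nested, and overlapping parallel steps.

The contribution of this article is a proof of their theorem in which these situations need no separate constructions. We cut a peak into an outer and an inner peak, join both by induction, and plug the inner diagram into the outer one. A peak that cannot be cut is trivial or an instance of a parallel critical peak. The idea of cutting peaks is due to Hirokawa, Nagele, van Oostrom, and Oyamaguchi [6]. What we add is that plugging preserves both the variable condition and decreasingness, for every weak LL-labeling.

**Example 1.** Consider the TRS with the rules
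$$\mathsf f(\mathsf g(x),y)\to \mathsf h(\mathsf g(x),y,y) \qquad\qquad \mathsf g(x)\to\mathsf g(\mathsf g(x))$$
In $\mathsf f(\mathsf g(x),\mathsf g(y))$ we may rewrite both arguments in parallel, or rewrite at the root. Cutting off the second argument splits this peak in two. The outer peak starts from $\mathsf f(\mathsf g(x),z)$ and is critical. The inner peak starts from $\mathsf g(y)$, and one of its two steps is empty.

Section 2 fixes notation. Section 3 shows that plugging preserves comparisons between labels, and Section 4 applies this to diagrams and proves the theorem. In Section 5 we compare the proof with the literature, and we conclude in Section 6.

## 2 Preliminaries

We use the standard notions of term rewriting [1]. Throughout, $\mathcal R$ is a left-linear TRS. Its rules $l\to r$ satisfy $\mathrm{Var}(r)\subseteq\mathrm{Var}(l)$, and $l$ is not a variable.

A *redex* of a term $s$ is a pair $\pi=(p,l\to r)$ of a position and a rule such that $s|_p$ is an instance of $l$. Contracting it yields $s^\pi$. Its *pattern* is the set of positions $pq$ with $q$ a function position of $l$. We write $q\pi$ for $(qp,l\to r)$, and likewise $qP$ for a set $P$ of redexes. The words *above*, *below*, and *parallel*, when applied to redexes, refer to their positions.

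Let $\pi$ and $\rho=(q,l\to r)$ be redexes of $s$ with disjoint patterns. If $\pi=qq_1\pi_0$ where $l|_{q_1}$ is a variable, then the *residuals* of $\pi$ in $s^\rho$ are the redexes $qq_2\pi_0$ with $r|_{q_2}=l|_{q_1}$. Otherwise $\pi$ is parallel to or strictly above $\rho$. By left-linearity it is then a redex of $s^\rho$, and it is its own residual.

A *parallel step* $s\overset{P}{\Rightarrow}t$ contracts a possibly empty set $P$ of pairwise parallel redexes. Single steps count as parallel steps. By $s|_P$ we denote the set of subterms of $s$ at the positions of $P$. Note that $\mathrm{Var}(t|_P)\subseteq\mathrm{Var}(s|_P)$.

Take a rule $l\to r$ and a non-empty set $P$ of pairs $(p,l_p\to r_p)$ at pairwise parallel function positions of $l$, with all rules renamed apart. If the equations $l|_p\approx l_p$ have a most general unifier $\mu$, then $t\overset{P}{\Leftarrow}l\mu\to r\mu$ is a *parallel critical peak*. We admit the root overlap of a rule with itself, whose two ends coincide.

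Suppose that one step of a peak contracts a root redex $\rho$, and the other contracts a non-empty set of redexes whose positions all lie in the pattern of $\rho$. Then the peak is an instance of a parallel critical peak, because the matching substitutions together form a unifier, which factors through $\mu$.

We need decreasing diagrams only for ordinal labels. Below, $\to_{<\kappa}$ is the union of all $\to_\iota$ with $\iota<\kappa$.

**Theorem 2** (van Oostrom [7]). *Let $(\to_\kappa)_{\kappa\in K}$ be relations on a set, indexed by a set $K$ of ordinals. Their union is confluent if, for all $\kappa,\lambda\in K$ and $\nu=\max(\kappa,\lambda)$,*
$$\leftarrow_\kappa\cdot\to_\lambda\ \subseteq\ \to^*_{<\kappa}\cdot\to^=_\lambda\cdot\to^*_{<\nu}\cdot\leftarrow^*_{<\nu}\cdot\leftarrow^=_\kappa\cdot\leftarrow^*_{<\lambda}$$

## 3 Plugging for Rewrite Steps

In this section we recall the labelings of [11] and establish the one fact about them that plugging requires. Let $W$ be a set with a preorder $\geqslant$ and a well-founded order $>$ that are *compatible*, i.e., ${\geqslant}\cdot{>}\cdot{\geqslant}\subseteq{>}$. The symbol $\gtrsim$ stands for either of $\geqslant$ and $>$, read consistently within a statement.

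**Definition 3.** A *weak LL-labeling* assigns a label $\ell(s,\pi)\in W$ to every redex $\pi$ of every term $s$ such that the following conditions hold.

- **(L1)** If $\ell(s,\rho)\gtrsim\ell(t,\pi)$ then $\ell(C[s\sigma],p\rho)\gtrsim\ell(C[t\sigma],p\pi)$, for every substitution $\sigma$ and every context $C$ with its hole at $p$.
- **(L2)** If $\pi'$ is a residual of $\pi$ in $s^\rho$ then $\ell(s,\pi)\geqslant\ell(s^\rho,\pi')$.

Every weak LL-labeling in the sense of [11] satisfies these conditions. Indeed, (L1) is [11, Definition 4]. Furthermore, [11, Definition 10] demands (L2) for parallel redexes, for the outer redex of a variable overlap, and for that copy of the inner redex which is contracted first. Since it does so for every order of contraction, all copies are covered.

Fix a variable $z$. *Plugging* $d$ into $c$ yields the term $c\{d\}$, in which every occurrence of $z$ in $c$ is replaced by $d$. The next lemma shows that label comparisons survive this operation.

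**Lemma 4.** *Let $z$ occur in $a$ exactly once, at position $p$, and let $a\to^*c$ and $b\to^*d$.*

1. *If $\ell(a,\rho)\gtrsim\ell(c,\pi)$ then $\ell(a\{b\},\rho)\gtrsim\ell(c\{d\},\pi)$.*
2. *If $\ell(b,\rho)\gtrsim\ell(d,\pi)$ and $c|_q=z$ then $\ell(a\{b\},p\rho)\gtrsim\ell(c\{d\},q\pi)$.*

*Proof.* By transitivity and compatibility it suffices to show, respectively,
$$\begin{aligned}
\ell(a\{b\},\rho)&\gtrsim\ell(c\{b\},\pi)\geqslant\ell(c\{d\},\pi)\\
\ell(a\{b\},p\rho)&\gtrsim\ell(a\{d\},p\pi)\geqslant\ell(c\{d\},q\pi)
\end{aligned}$$
In both lines the first inequality is (L1) and the second follows by iterating (L2).

For the first line, rewrite $c\{b\}\to^*c\{d\}$ at or below the occurrences of $z$ in $c$. The pattern of $\pi$ consists of function positions of $c$, so $\pi$ is its own residual in each step.

For the second line, instantiate $a\to^*c$ to $a\{d\}\to^*c\{d\}$. A variable occurrence in the target of a step is either parallel to the contracted redex or copied through a variable of the rule. Hence the occurrence $q$ of $z$ in $c$ traces back to an occurrence of $z$ in $a$, which must be $p$. Along this trace, $q\pi$ is an iterated residual of $p\pi$. ∎

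## 4 Plugging for Parallel Rewriting

In this section we fix a weak LL-labeling $\ell$ and study peaks
$$t\overset{P}{\Leftarrow}s\overset{Q}{\Rightarrow}u \tag{1}$$
The *labels* of $s\overset{P}{\Rightarrow}t$ are the elements of $\ell(s,P)=\{\ell(s,\pi)\mid\pi\in P\}$. For $\Gamma\subseteq W$, a step carries the subscript ${<}\Gamma$ if for each of its labels $\gamma$ there is an $\alpha\in\Gamma$ with $\alpha>\gamma$. The subscript ${\leqslant}\Gamma$ is defined analogously. If $\Gamma=\varnothing$ then only empty steps qualify.

The following definition is the invariant of our induction. It imposes the variable condition on both sides of a decreasing diagram.

**Definition 5.** Let $\Gamma=\ell(s,P)$ and $\Delta=\ell(s,Q)$. A *leg from $u$* for the peak (1) is a sequence
$$u\Rightarrow^*_{<\Delta}\cdot\overset{P'}{\Rightarrow}_{\leqslant\Gamma}v\Rightarrow^*_{<\Gamma\cup\Delta}w
\qquad\text{with}\qquad \mathrm{Var}(v|_{P'})\subseteq\mathrm{Var}(s|_P)$$
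The step contracting $P'$ is its *middle step*. Legs from $t$ are defined by exchanging $(t,P,\Gamma)$ and $(u,Q,\Delta)$. The peak is *well-joined* if it has a leg from $t$ and a leg from $u$ that end in the same term.

Next we specify where a peak is taken apart.

**Definition 6.** A *cut* of the peak (1) is a position $p\neq\epsilon$ of a redex in $P\cup Q$ such that no redex of $P\cup Q$ strictly above $p$ has $p$ in its pattern.

Given a cut $p$, choose $z\notin\mathrm{Var}(s)$ and let $a=s[z]_p$ and $b=s|_p$, so that $s=a\{b\}$. Write $P=P_a\uplus pP_b$ and $Q=Q_a\uplus pQ_b$, where $pP_b$ and $pQ_b$ collect the redexes at or below $p$. No pattern of a redex in $P_a\cup Q_a$ reaches $p$, so by left-linearity these are redexes of $a$. We obtain the *outer* and the *inner* peak
$$t_a\overset{P_a}{\Leftarrow}a\overset{Q_a}{\Rightarrow}u_a
\qquad\qquad
t_b\overset{P_b}{\Leftarrow}b\overset{Q_b}{\Rightarrow}u_b$$
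The next lemma puts their diagrams together.

**Lemma 7.** *If the outer and the inner peak are well-joined then so is the peak* (1).

*Proof.* We first plug steps. Let $c\overset{M}{\Rightarrow}c'$ and $d\overset{N}{\Rightarrow}d'$ satisfy
$$N=\varnothing\quad\text{or}\quad z\notin\mathrm{Var}(c'|_M) \tag{2}$$
Then $c\{d\}\Rightarrow c'\{d'\}$, by contracting $M$ together with $qN$ for each occurrence $q$ of $z$ in $c$ that is parallel to all of $M$. Indeed, contracting $M$ gives $c'\{d\}$, and if $N\neq\varnothing$ then these $q$ are exactly the occurrences of $z$ in $c'$. Note that (2) holds whenever one of the two steps is empty.

Since the redexes in $P$ are pairwise parallel, we have
$$P_b=\varnothing\quad\text{or}\quad z\notin\mathrm{Var}(a|_{P_a}) \tag{3}$$
So the steps contracting $P_a$ and $P_b$ satisfy (2). The plugged step contracts $P$, whence $t=t_a\{t_b\}$. Likewise $u=u_a\{u_b\}$.

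Now let the outer and the inner peak be well-joined in $w_a$ and $w_b$. By symmetry it suffices to construct a leg from $u$ to $w_a\{w_b\}$. Consider the given legs, with their middle steps displayed:
$$u_a\Rightarrow^*c\overset{M}{\Rightarrow}c'\Rightarrow^*w_a
\qquad\qquad
u_b\Rightarrow^*d\overset{N}{\Rightarrow}d'\Rightarrow^*w_b$$
The middle steps satisfy (2). For if $P_b=\varnothing$ then $\ell(b,P_b)=\varnothing$ and thus $N=\varnothing$, and otherwise $z\notin\mathrm{Var}(a|_{P_a})\supseteq\mathrm{Var}(c'|_M)$ by (3). Hence we obtain the sequence
$$u=u_a\{u_b\}\Rightarrow^*c\{u_b\}\Rightarrow^*c\{d\}\ \Rightarrow\ c'\{d'\}\Rightarrow^*w_a\{d'\}\Rightarrow^*w_a\{w_b\}$$
We check that it is a leg with middle step $c\{d\}\Rightarrow c'\{d'\}$.

*Labels.* Each term in the sequence is a reduct of $b$ plugged into a reduct of $a$. Each contracted redex is a redex of the outer leg, or a copy of a redex of the inner leg, from the same one of the three phases. By Lemma 4, an upper bound $\ell(a,\rho)$ on its label turns into the bound $\ell(s,\rho)$, an upper bound $\ell(b,\rho)$ turns into $\ell(s,p\rho)$, and strict bounds stay strict. As $P=P_a\cup pP_b$ and $Q=Q_a\cup pQ_b$, these are the required bounds.

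*Variables.* The subterms of $c'\{d'\}$ at the positions of the middle step either have the form $e\{d'\}$ with $e\in c'|_M$ or belong to $d'|_N$. In the first case, $\mathrm{Var}(e)\subseteq\mathrm{Var}(a|_{P_a})$ and $\mathrm{Var}(d')\subseteq\mathrm{Var}(b)$ give $\mathrm{Var}(e\{d'\})\subseteq\mathrm{Var}(s|_{P_a})$. In the second case, $\mathrm{Var}(d'|_N)\subseteq\mathrm{Var}(b|_{P_b})=\mathrm{Var}(s|_{pP_b})$. Both sets are contained in $\mathrm{Var}(s|_P)$. ∎

The main theorem now follows by cutting for as long as possible.

**Theorem 8** ([11, Theorem 56]). *Let $\ell$ be a weak LL-labeling for a left-linear TRS $\mathcal R$. Suppose that for every parallel critical peak $t\overset{P}{\Leftarrow}s\to u$, with label sets $\Gamma$ on the left and $\Delta$ on the right, we have*
$$t\to^*_{<\Gamma}\cdot\Rightarrow_{\leqslant\Delta}\cdot\to^*_{<\Gamma\cup\Delta}\cdot\leftarrow^*_{<\Gamma\cup\Delta}v\overset{P'}{\Leftarrow}_{\leqslant\Gamma}\cdot\leftarrow^*_{<\Delta}u$$
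*for some $v$ and $P'$ with $\mathrm{Var}(v|_{P'})\subseteq\mathrm{Var}(s|_P)$. Then $\mathcal R$ is confluent.*

*Proof.* The parallel critical peaks are well-joined by assumption. The variable condition for the leg from $t$ is automatic, since $s\to u$ is a root step and rewriting introduces no variables. Their instances are well-joined too, because substitution preserves label comparisons by (L1), as well as inclusions between the variable sets of terms.

We show that every peak (1) is well-joined, by induction on the number of function symbol occurrences in $s$.

- Suppose that one step is empty, say $Q=\varnothing$. Then $u=s\overset{P}{\Rightarrow}t$ is a leg from $u$, and the empty step is a leg from $t$.
- Suppose that there is a cut. Both $a$ and $b$ contain a function symbol, so both are smaller than $s$. The induction hypothesis and Lemma 7 apply.
- Otherwise, a topmost redex $\rho$ of $P\cup Q$ lies at the root, as its position is not a cut. By symmetry let $Q=\{\rho\}$. No redex of $P\cup Q$ other than $\rho$ can lie strictly above a redex of $P$. Since there is no cut, all positions of $P$ therefore lie in the pattern of $\rho$. So the peak is an instance of a parallel critical peak.

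It remains to apply Theorem 2. The *rank* of $\alpha\in W$ is the ordinal $|\alpha|=\sup\{|\beta|+1\mid\alpha>\beta\}$. Then $\alpha>\beta$ implies $|\alpha|>|\beta|$, and by compatibility $\alpha\geqslant\beta$ implies $|\alpha|\geqslant|\beta|$. For each rank $\kappa$, let $\to_\kappa$ consist of the parallel steps all of whose labels have rank at most $\kappa$.

If all ranks in a set $\Sigma\subseteq W$ are at most $\kappa$, then every step $\Rightarrow_{\leqslant\Sigma}$ belongs to $\to_\kappa$. Moreover, every non-empty step $\Rightarrow_{<\Sigma}$ belongs to $\to_{<\kappa}$, since it has finitely many labels. Taking $\Gamma$, $\Delta$, and $\Gamma\cup\Delta$ for $\Sigma$, we see that the two legs of a peak $t\leftarrow_\kappa s\to_\lambda u$, with empty steps omitted, form the valley required in Theorem 2. Hence $\Rightarrow$ is confluent, and so is $\mathcal R$ because ${\to}\subseteq{\Rightarrow}\subseteq{\to^*}$. ∎

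We illustrate the construction on the system from the introduction.

**Example 9.** Give all steps of the TRS in Example 1 the same label. Its only non-trivial parallel critical peak starts from $\mathsf f(\mathsf g(x),z)$ and is joined by
$$\mathsf f(\mathsf g^2(x),z)\to\mathsf h(\mathsf g^2(x),z,z)\leftarrow\mathsf h(\mathsf g(x),z,z)$$
The variable condition reads $\{x\}\subseteq\{x\}$, so Theorem 8 yields confluence. For the peak in Example 1, Lemma 7 plugs the inner step $\mathsf g(y)\to\mathsf g^2(y)$ into this valley and produces
$$\mathsf f(\mathsf g^2(x),\mathsf g^2(y))\to\mathsf h(\mathsf g^2(x),\mathsf g^2(y),\mathsf g^2(y))\Leftarrow\mathsf h(\mathsf g(x),\mathsf g(y),\mathsf g(y))$$
The three contractions on the right fit into one parallel step because $z$ does not occur in $\mathsf g^2(x)$.

## 5 Assessment

We first compare our proof with the original one (Section 5.1) and then with later work (Section 5.2).

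### 5.1 The original proof

Both proofs apply decreasing diagrams to parallel steps. They differ in how a peak is joined, for which [11] uses the following ingredients.

- *Labeled parallel moves* [11, Lemma 51]. This lemma is proved by three inductions on sets of redexes, with ten appeals to induction hypotheses. We never complete squares of labeled parallel steps. Instead we follow one redex at a time, which gives the two chains of inequalities in Lemma 4.
- *Merging of diagrams at parallel positions* [11, Lemma 53]. Lemma 7 applies whether the cut lies beside or below the other redexes. It therefore covers merging, closure under contexts, and variable overlaps at once.
- *The parallel critical pair lemma* [11, Lemma 55]. It states that the redexes not involved in an overlap can be contracted inside the substitution that instantiates the critical peak. It is stated without proof in [11]. Shintani and Hirokawa [9, Section 3] supply a proof, which relies on a most general unifier with a restricted domain. We cut these redexes off *before* unifying, so the definition of a most general unifier suffices.

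The main proof in [11] then propagates a parallel step through the entire critical diagram. This too is part of Lemma 7. The price is the two-sided variable condition in Definition 5, which costs nothing for critical peaks and is maintained by the last paragraph of the proof of Lemma 7. Finally, ranks make the Hoare order on label sets and the preorder version of decreasing diagrams unnecessary.

### 5.2 Related work

The closest precursor of our method is the *vertical decomposition* of Hirokawa et al. [6]. They show, using a lattice of pattern occurrences, that an overlapping peak of multi-steps is either critical or a composition of smaller peaks by substitution. They apply this to their hot-decreasingness criterion, which uses one specific labeling. Definition 6 is an elementary version of their decomposition for parallel steps. Unlike multi-steps, parallel steps cannot always be substituted into one another. Condition (2) overcomes this obstacle, and securing it is the only purpose of the variable condition in our proof.

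The variable condition is due to Toyama [10]. Shintani and Hirokawa [9, Section 3] already carry a two-sided form of it through an induction on peaks, in the unlabeled setting of almost parallel closed systems. They also give compositional criteria based on the rule labeling and on critical pair systems, and Hirokawa, Kim, Shintani, and Thiemann [5] formalize criteria of this kind. Felgenhauer [3] labels multi-steps, which leads to a different set of critical peaks. We know of no earlier proof of Theorem 8 for arbitrary weak LL-labelings other than the argument of [11].

## 6 Conclusion

In this article we proved the parallel labeling theorem of Zankl, Felgenhauer, and Middeldorp from one closure property: well-joined peaks can be plugged into one another. Each hypothesis has a distinct role. Left-linearity permits cutting, the labeling conditions transport the bounds on labels, and the variable condition keeps the middle step parallel. Since the proof needs no analysis of unifiers, it may be a convenient basis for formalizing the theorem in full generality.
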